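# An elementary proof of mass conservation up to the critical mass for a discrete coagulation–fragmentation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the discrete coagulation–fragmentation equation with coagulation kernel $jk$ and fragmentation kernel $1$, Jang and Tran proved that a unique global mass-conserving solution exists when the initial datum has mass $m<1/2$ and a finite second moment. Their proof uses the regularity theory of two singular Hamilton–Jacobi equations. We give a short proof that uses only scalar linear ODEs, Gronwall's inequality and Cesàro means. It covers the optimal range $m\le 1$ and needs no second moment. It also gives convergence to equilibrium for every $m<1$.

## 1. Introduction

We study the system

$$
\dot\rho_n=Q_n(\rho):=\frac12\sum_{j=1}^{n-1}j(n-j)\rho_j\rho_{n-j}-n\rho_n\sum_{j\ge1}j\rho_j-\frac{n-1}{2}\rho_n+\sum_{j>n}\rho_j,\qquad n\ge1. \tag{1}
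$$

The initial datum $\rho(0)=\rho^0$ is nonnegative and has mass $m=\sum_n n\rho_n^0\in(0,\infty)$.

Let $X$ be the space of sequences with $\|u\|_X=\sum_n n|u_n|<\infty$. Each term of $Q$ comes from a bounded linear or bilinear map from $X$ to $\ell^1$. Hence $Q:X\to\ell^1$ is continuous and bounded on bounded sets. For $u\in X$ and a bounded sequence $g$, rearranging absolutely convergent sums gives

$$
\sum_{n\ge1} g_nQ_n(u)=\frac12\sum_{j,k\ge1}(g_{j+k}-g_j-g_k)\,(jk\,u_ju_k-u_{j+k}). \tag{2}
$$

A *mass-conserving solution* is a sequence of continuous functions $\rho_n:[0,\infty)\to[0,\infty)$ such that, for all $t\ge0$ and $n\ge1$,

$$
\sum_{j\ge1} j\rho_j(t)=m,\qquad \rho_n(t)=\rho_n^0+\int_0^tQ_n(\rho(s))\,ds .
$$

Jang and Tran [5] require instead that $\frac{d}{dt}\sum_n g_n\rho_n$ equal the right side of (2), with $u=\rho(t)$, for every bounded $g$. Taking $g=\mathbf 1_{\{n\}}$ shows that their mass-conserving solutions are solutions in our sense. Conversely, the solution we construct is $C^1$ with values in $\ell^1$, so it satisfies their definition by (2). The theorem below therefore holds under either definition.

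### Previous results

The conjecture that the critical mass is $m=1$ goes back to Vigil and Ziff [10], Escobedo, Mischler and Perthame [3], and Escobedo, Laurençot, Mischler and Perthame [2].

For the discrete system (1), the best results I know are those of Jang and Tran [5]:

- For $m>1$ there is no mass-conserving solution (their Theorem 1.1).
- For $m\le1$ there is at most one (Proposition 1.2).
- **For $m<1/2$ and $\sum_n n^2\rho_n^0<\infty$ there is exactly one** (Theorem 1.3, their main theorem).
- Under the same hypotheses, it converges componentwise to the unique stationary solution of mass $m$ (Theorem 1.4).

They conjectured that existence extends to $m\le1$ and that stationary solutions exist for all $m<1$ (their Conjectures 1 and 2).

For the continuous analogue of (1), existence under moment assumptions was proved by Laurençot [6] for $m<1/(4\log2)$, by Tran and Van [8] for $m<1/2$, and by Van [9] for $m\le1$. Van's proof adds a new invariant to the Hamilton–Jacobi scheme of [8]. His paper, from July 2026, records the discrete range $1/2\le m\le1$ as open.

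### The result

**Theorem.** *Let $\rho^0\ge0$ have mass $m\in(0,\infty)$.*

**(i)** *If $m\le1$, then (1) has a unique mass-conserving solution. It belongs to $C([0,\infty);X)\cap C^1([0,\infty);\ell^1)$, and each $\rho_n$ is $C^\infty$.*

**(ii)** *If $m>1$, then (1) has no mass-conserving solution on $[0,\infty)$.*

**(iii)** *If $m<1$, then the recursion*

$$
\big((2m+1)n+1\big)\tilde\rho_n=2m(1-m)+\sum_{j=1}^{n-1}j(n-j)\tilde\rho_j\tilde\rho_{n-j}-2\sum_{j=1}^{n-1}\tilde\rho_j \tag{3}
$$

*defines the unique nonnegative stationary solution of mass $m$, and $\|\rho(t)-\tilde\rho\|_X\to0$ as $t\to\infty$. If $m\geq1$, there is no nonnegative stationary solution of mass $m$.*

### What is new

The main contribution is the proof. The argument of [5] passes through the Bernstein transform, viscosity solutions, two vanishing-viscosity approximations, a $C^{1,1}$ estimate, $C^\infty$ regularity, and a maximum principle for derivatives of every order. We replace all of this by two identities for tail sums, (9) and (10) below. No result from the cited papers is used.

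The statement is also stronger than that of [5] in three ways:

- The range $m<1/2$ becomes the optimal range, both for existence and for equilibria. This settles the two conjectures of [5], with gelation understood, as there, as the nonexistence of a global mass-conserving solution.
- The second-moment hypothesis is removed.
- Convergence to equilibrium holds in the norm of $X$.

The reduction to a triangular system in Step 1 is a classical idea, and I claim no novelty for it. McLeod [7] solved the pure coagulation equation recursively. The equation for the number of clusters and the recursion (3) appear in [5]. For general background on discrete coagulation–fragmentation systems, see [1, 4].

## 2. Proof of (i) and (ii)

We first write down the only possible candidate for a solution. We then check that it is nonnegative and has mass $m$. Empty sums are zero throughout.

### Step 1. The only candidate

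Let $\rho$ be a mass-conserving solution and put $N=\sum_n\rho_n$. Since $Q(\rho(t))$ is bounded in $\ell^1$, we may sum the integrated equations over $n$. By (2) with $g\equiv1$,

$$
2\dot N+N=m(1-m),\qquad N(0)=\sum_{n\ge1}\rho_n^0. \tag{4}
$$

If $m>1$, this makes $N$ negative in finite time, which proves (ii).

Substituting $\sum_j j\rho_j=m$ and $\sum_{j>n}\rho_j=N-\sum_{j\le n}\rho_j$ into (1) gives

$$
2\dot\rho_n+\big((2m+1)n+1\big)\rho_n=2N+\sum_{j=1}^{n-1}j(n-j)\rho_j\rho_{n-j}-2\sum_{j=1}^{n-1}\rho_j,\qquad \rho_n(0)=\rho^0_n. \tag{5}
$$

The right side involves only $N,\rho_1,\dots,\rho_{n-1}$. Thus (4)–(5) is a sequence of scalar linear ODEs that can be solved one after another. It has exactly one real-valued solution, whose components are smooth on $[0,\infty)$. This proves uniqueness in (i).

**From now on, let $0<m\le1$, and let $N,\rho_1,\rho_2,\dots$ be defined by (4)–(5).** We do not yet know that $\rho_n\ge0$, or that any series involving $\rho(t)$ converges.

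### Step 2. Equations for the tails

For $n\ge0$ define, by finite sums,

$$
T_n=N-\sum_{j=1}^n\rho_j,\qquad M_n=m-\sum_{j=1}^nj\rho_j,\qquad S_n=M_n-nT_n .
$$

At $t=0$ these are tails of the initial datum:

$$
T_n(0)=\sum_{j>n}\rho_j^0,\qquad M_n(0)=\sum_{j>n}j\rho_j^0,\qquad S_n(0)=\sum_{j>n}(j-n)\rho_j^0 . \tag{6}
$$

At all times, the definitions give $T_0=N$, $M_0=S_0=m$, and

$$
T_{n-1}-T_n=\rho_n,\qquad M_{n-1}-M_n=n\rho_n,\qquad S_{n-1}-S_{n}=T_{n-1}\qquad(n\ge1). \tag{7}
$$

**Lemma.** *The following identities hold, the first for $n\ge1$ and the other two for $n\ge0$:*

$$
2\dot\rho_n+\big((2m+1)n-1\big)\rho_n=2T_n+A_n,\qquad A_n:=\sum_{j=1}^{n-1}j(n-j)\rho_j\rho_{n-j}, \tag{8}
$$

$$
2\dot T_n+(2n+1)T_n=(1-m)M_n+B_n,\qquad B_n:=\sum_{j=1}^{n}j\rho_jM_{n-j}, \tag{9}
$$

$$
2\dot S_n+nS_n=C_n,\qquad C_n:=\sum_{j=0}^{n-1}M_jM_{n-1-j}. \tag{10}
$$

*Proof.* Equation (8) is (5) rewritten.

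For $n=0$, equation (9) is (4). For $n\ge1$, (7) gives

$$
B_{n-1}-B_n=\sum_{j=1}^{n-1}j\rho_j\,(M_{n-1-j}-M_{n-j})-n\rho_nM_0=A_n-mn\rho_n .
$$

So equation (9) at index $n-1$ minus equation (9) at index $n$ reads

$$
2\dot\rho_n+(2n-1)\rho_n-2T_n=(1-m)n\rho_n+A_n-mn\rho_n .
$$

This is (8), so (9) follows by induction.

For $n=0$, equation (10) reads $0=0$. For $n\ge0$, (7) gives

$$
C_n-C_{n+1}=\sum_{j=1}^n(M_{j-1}-M_j)M_{n-j}-M_0M_n=B_n-mM_n
$$

and

$$
nS_n-(n+1)S_{n+1}=(n+1)T_n-S_n=(2n+1)T_n-M_n .
$$

So equation (10) at index $n$ minus equation (10) at index $n+1$ reads

$$
2\dot T_n+(2n+1)T_n-M_n=B_n-mM_n .
$$

This is (9), so (10) follows by induction. ∎

### Step 3. Positivity

Fix $n$ and let

$$
x=(\rho_1,\dots,\rho_n,\;T_0,\dots,T_n,\;S_0,\dots,S_n).
$$

Substitute $M_j=S_j+jT_j$ on the right sides of (9) and (10). Then the equations (8)–(10) with indices at most $n$ form a closed finite system

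$$
2\dot x_i+\lambda_ix_i=P_i(x).
$$

Here $\lambda_i\ge0$ and, **because $1-m\ge0$, each $P_i$ is a polynomial with nonnegative coefficients.** By (6), $x(0)\ge0$.

Such a system preserves nonnegativity, by the following standard argument. Let $x^+$ be the componentwise positive part of $x$, and put $w=\max_i(x_i^+-x_i)$. On any interval $[0,\tau]$ the function $x$ is bounded, so there is a constant $L$ with

$$
P_i(x)\ge P_i(x^+)-Lw\ge-Lw .
$$

Variation of constants gives $w(t)\le\frac L2\int_0^tw(s)\,ds$, and Gronwall's inequality gives $w=0$.

Hence all $\rho_n$, $T_n$, $S_n$ and $M_n$ are nonnegative for all $t\ge0$. By (7), $T_n$ and $M_n$ are nonincreasing in $n$.

### Step 4. No mass escapes

Let $I=[0,\tau]$ with $\tau<\infty$. If $m<1$, we also allow $I=[0,\infty)$. Put

$$
\mu_n=\sup_{t\in I}M_n(t).
$$

This sequence is nonincreasing, with $\mu_0=m$, and so has a limit $\mu\ge0$. We prove that $\mu=0$ by showing that $\mu\le\mu^2$ and $\mu<1$.

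For $k>n\ge1$, (7) and Step 3 give

$$
S_n=S_k+T_n+\dots+T_{k-1}\ \ge\ S_k+(k-n)T_k\ \ge\ \Big(1-\frac nk\Big)M_k .
$$

Taking the supremum over $I$ and letting $k\to\infty$ gives $\mu\le\sup_IS_n$.

On the other hand, $ab\le(a^2+b^2)/2$ gives $C_n\le\sum_{j=0}^{n-1}\mu_j^2$ on $I$. Integrating (10), we obtain for every $n\ge1$

$$
\mu\ \le\ \sup_I S_n\ \le\ \sup_{t\in I}\Big[e^{-nt/2}S_n(0)+\big(1-e^{-nt/2}\big)\frac1n\sum_{j=0}^{n-1}\mu_j^2\Big]. \tag{11}
$$

We use (11) twice.

- **Let $n\to\infty$.** The right side is at most $S_n(0)+\frac1n\sum_{j<n}\mu_j^2$. The first term tends to $0$ by (6), since $\rho^0$ has finite mass. The Cesàro mean tends to $\mu^2$. Hence $\mu\le\mu^2$.
- **Take $n=1$.** The bracket is a convex combination of $S_1(0)=m-N(0)<1$ and $m^2\le1$. If $m<1$, both numbers are less than $1$. If $m=1$, the first has weight at least $e^{-\tau/2}$. In either case $\mu<1$.

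Therefore $\mu=0$. In other words,

$$
\sum_{n\ge1}n\rho_n(t)=m,\quad\text{with uniform convergence on } I. \tag{12}
$$

Since $0\le T_n\le M_n/n$, we also have $T_n\to0$, so $T_n=\sum_{j>n}\rho_j$. Together with (12), this turns (8) into (1). Thus $\rho$ is a mass-conserving solution.

Finally, the uniform convergence in (12) gives $\rho\in C([0,\infty);X)$. Hence $Q(\rho)\in C([0,\infty);\ell^1)$, and the integrated equation gives $\rho\in C^1([0,\infty);\ell^1)$. This completes the proof of (i). ∎

## 3. Proof of (iii)

A nonnegative stationary solution of mass $m$ gives a constant solution of the equations in (4)–(5). It therefore has $N=m(1-m)$ and satisfies (3). So there is at most one. For $m\ge1$ there is none, because $N$ must be positive.

Now let $m<1$. If $2\dot y+\lambda y=f$ with $\lambda>0$ and $f(t)\to f_\infty$, then $y(t)\to f_\infty/\lambda$ and $\dot y(t)\to0$. Apply this to (4), and then inductively to (5). We find that $\rho_n(t)\to\tilde\rho_n$ and $\dot\rho_n(t)\to0$ for each $n$, where $\tilde\rho$ is given by (3). In particular $\tilde\rho\ge0$.

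Use Step 4 with $I=[0,\infty)$. Letting $t\to\infty$ in $0\le M_n(t)\le\mu_n$ gives

$$
0\le m-\sum_{j=1}^nj\tilde\rho_j\le\mu_n .
$$

Since $\mu_n\to0$, the sequence $\tilde\rho$ has mass $m$. Moreover,

$$
\|\rho(t)-\tilde\rho\|_X\le\sum_{j=1}^nj\,|\rho_j(t)-\tilde\rho_j|+2\mu_n .
$$

Letting $t\to\infty$ and then $n\to\infty$ shows that $\rho(t)\to\tilde\rho$ in $X$. By continuity of $Q$, we get $Q_n(\tilde\rho)=\lim_{t\to\infty}\dot\rho_n(t)=0$, so $\tilde\rho$ is stationary. ∎

## 4. Remarks

These remarks are not used in the proof.

**Why $S_n$ is the right variable.** It is the moment of $\rho$ against $g_j=(j-n)_+$, and

$$
\sum_{i=1}^{j-1}(g_j-g_i-g_{j-i})=n\,g_j .
$$

So fragmentation acts on $S_n$ as pure damping at rate $n/2$. Since $g$ is superadditive, coagulation contributes a nonnegative source. In (10), damping and source are both of order $n$, which reflects the criticality of the kernels. Balancing them gives $\mu\le\mu^2$: mass can escape to infinity only in an amount of at least $1$.

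**Relation to Van's invariant.** In the continuous model, let $F$ be the Bernstein transform of the size distribution $c$, and put $U=mx-F$. Van [9] propagates the inequality $2U-xU_x\ge0$, which says that $U/x^2$ is nonincreasing. The function $U/x^2$ is the Laplace transform of $r\mapsto\int(s-r)_+\,c(ds)$. His invariant is thus a consequence of the continuous analogue of $S_n\ge0$.
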